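\documentclass{amsart}
\usepackage{amsmath, amscd, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\lto}{\longrightarrow}
\newcommand{\xlto}[1]{\stackrel{#1}{\longrightarrow}}

\begin{document}

\title{A Direct Proof of the Rouquier--Murfet Cocovering Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Murfet's theorem that $\alpha$-compact generation
and $\alpha$-compactness can be checked on a cocovering of a triangulated
category. One argument covers every finite cocovering and every regular
cardinal, including Rouquier's case $\alpha=\aleph_0$. It replaces functor
categories by the observation that a composite of morphisms, one vanishing
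on each piece of the cover, is zero.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cat{T}$ be a triangulated category with coproducts and $\alpha$ a
regular cardinal, and write $\cat{T}^\alpha$ for Neeman's subcategory of
$\alpha$-compact objects \cite{NeemanBook}. A finite open cover of a scheme
determines a family of quotients of its derived category, and Rouquier's
cocoverings \cite[\S 5]{Rouquier08} axiomatise this situation. Under suitable
hypotheses, Rouquier showed that compact generation passes from the
quotients to $\cat{T}$, and Murfet \cite{Murfet} extended the result to
arbitrary $\alpha$. The purpose of this note is to prove Murfet's theorem
directly.

We first fix the terminology. A triangulated subcategory is \emph{localising}
if it is closed under coproducts, and \emph{Bousfield} if in addition its
inclusion has a right adjoint. A class of objects \emph{generates} the
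smallest localising subcategory containing it. The category $\cat{T}$ is
\emph{$\alpha$-compactly generated} if $\cat{T}^\alpha$ is essentially small
and generates $\cat{T}$. A localising subcategory is then called
\emph{$\alpha$-compactly generated in $\cat{T}$} if some set of objects of
$\cat{T}^\alpha$ generates it. Bousfield subcategories $\cat{A},\cat{B}$
\emph{intersect properly} if all morphisms, in either direction, between an
object of $\cat{A}$ and an object of $\cat{B}$ factor through objects of
$\cat{A}\cap\cat{B}$. A \emph{cocovering} is a list
$\cat{I}_1,\ldots,\cat{I}_n$ of Bousfield subcategories with zero
intersection, any two of which intersect properly. We allow repetitions in
the list, and put $\cat{I}_J=\bigcap_{j\in J}\cat{I}_j$.

\begin{theorem}[{Murfet \cite[Theorem 1]{Murfet}}]\label{thm:main}
Let $\cat{I}_1,\ldots,\cat{I}_n$ be a cocovering of a triangulated category
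$\cat{T}$ with coproducts, and let $\alpha$ be a regular cardinal. Assume,
for all $i$ and all nonempty $J\subseteq\{1,\ldots,n\}\setminus\{i\}$, that
\begin{itemize}
\item[(1)] $\cat{T}/\cat{I}_i$ is $\alpha$-compactly generated;
\item[(2)] the essential image of $\cat{I}_J$ is $\alpha$-compactly
generated in $\cat{T}/\cat{I}_i$.
\end{itemize}
Then $\cat{T}$ is $\alpha$-compactly generated, and $\cat{T}^\alpha$ consists
exactly of the objects which become $\alpha$-compact in every
$\cat{T}/\cat{I}_i$. Assume further that $\cat{S}$ is a Bousfield subcategory
which intersects every $\cat{I}_i$ properly and that, for all $i$ and $J$ as
above,
\begin{itemize}
\item[(3)] $\cat{S}/(\cat{S}\cap\cat{I}_i)$ is $\alpha$-compactly generated
in $\cat{T}/\cat{I}_i$;
\item[(4)] the essential image of $\cat{S}\cap\cat{I}_J$ is
$\alpha$-compactly generated in $\cat{T}/\cat{I}_i$.
\end{itemize}
Then $\cat{S}$ is $\alpha$-compactly generated in $\cat{T}$ as well.
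\end{theorem}

The proof in \cite{Murfet} has three parts. The case $\alpha=\aleph_0$ is
quoted from \cite[Theorem 5.15]{Rouquier08}. For $\alpha>\aleph_0$ and $n=2$,
the problem is moved to Freyd's abelianisation of $\cat{T}$ and to two Gabriel
localisations of a category of product-preserving functors. The general case
is an induction on $n$ which has to carry both assertions of the theorem. We
know of no other treatment in this generality. For uncountable $\alpha$ there
are related results on limits of $\alpha$-compactly generated
$\infty$-categories \cite[Lemma 5.5.5]{Stefanich},
\cite[Corollary A.2.7]{Mann}, but to apply them one needs an enhancement of
$\cat{T}$.

Our argument dispenses with all three parts. As in \cite{Murfet}, the task is
to show that the locally $\alpha$-compact objects form an $\alpha$-perfect
class of $\alpha$-small generators. We approximate morphisms in the quotients
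by morphisms out of such objects (Lemma \ref{lem:approx}), and this yields
generation at once. Perfection and smallness amount to making a certain
morphism vanish. Approximation lets us do so in one quotient at a time, and
after $n$ steps the morphism vanishes in $\cat{T}$ (Lemma \ref{lem:nil}).
Beyond the formalities of Verdier and Bousfield localisation, we quote only
two general theorems from Neeman's book, both of which are also used in
\cite{Murfet}.

Several ingredients are borrowed. Extending an object over one open set at a
time, and passing from $Z$ to $Z\oplus\Sigma Z$ to remove the obstruction,
come from Thomason--Trobaugh \cite[\S 5]{TT} and Neeman
\cite[\S 2]{Neeman96}. Lemma \ref{lem:stable} belongs to Rouquier's theory of
proper intersection. Lemma \ref{lem:nil} is a relative of the ghost lemma; for
two pieces it is just the orthogonality underlying the Mayer--Vietoris
arguments of \cite{BalmerFavi, Rouquier08}. Deducing the second assertion of
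the theorem from the first is what Rouquier and Murfet do when $n=2$. Our
contribution is the use of Lemma \ref{lem:nil} in Lemma \ref{lem:step} and
Proposition \ref{prop:perfect}, where it replaces the induction on the theorem
and the functor categories respectively.

Section \ref{sec:local} contains the lemmas, and Section \ref{sec:proof}
deduces the theorem. Appendix \ref{sec:example}, which the proof does not use,
gives a counterexample to a lemma in the arXiv version of \cite{Murfet}.
Categories have small Hom sets, subcategories are strictly full, and for a
triangulated subcategory $\cat{A}$ we write $\cat{A}^\perp$ for the objects
receiving no nonzero morphism from $\cat{A}$. We use freely that localising
subcategories are thick, and that a morphism vanishes in a Verdier quotient
$\cat{R}/\cat{K}$ exactly when it factors through an object of $\cat{K}$.

\section{Locally $\alpha$-compact objects}\label{sec:local}

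We begin with the two quoted theorems. Consider the following condition on a
triangulated subcategory $\cat{C}$ of a triangulated category $\cat{R}$ with
coproducts.
\begin{itemize}
\item[(P)] Every morphism $X\lto\bigoplus_\lambda Y_\lambda$ in $\cat{R}$ with
$X\in\cat{C}$ factors through a coproduct of morphisms
$C_\lambda\lto Y_\lambda$, where all the $C_\lambda$ lie in $\cat{C}$ and
fewer than $\alpha$ of them are nonzero.
\end{itemize}
In Neeman's language, (P) says that $\cat{C}$ is an $\alpha$-perfect class of
$\alpha$-small objects. It is the conjunction of conditions (G3) and (G4) of
Krause \cite{Krause01}.

\begin{theorem}[Neeman]\label{thm:recognition}
The subcategory $\cat{R}^\alpha$ is thick, is closed under coproducts of fewer
than $\alpha$ objects, and satisfies \textup{(P)}. Conversely, if an
essentially small subcategory $\cat{C}$ has these three properties and
$\cat{C}^\perp=0$, then $\cat{R}$ is $\alpha$-compactly generated and
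$\cat{R}^\alpha=\cat{C}$.
\end{theorem}
\begin{proof}
See \cite[\S 3.3, \S 4.2]{NeemanBook}, and for the converse
\cite[Proposition 8.4.2, Theorem 4.4.9]{NeemanBook}; see also
\cite{Krause01}.
\end{proof}

\begin{theorem}[Neeman]\label{thm:localisation}
Let $\cat{R}$ be $\alpha$-compactly generated, let $\cat{K}$ be
$\alpha$-compactly generated in $\cat{R}$, and let
$q:\cat{R}\lto\cat{R}/\cat{K}$ be the quotient functor.
\begin{itemize}
\item[(a)] $\cat{K}$ is $\alpha$-compactly generated, with
$\cat{K}^\alpha=\cat{K}\cap\cat{R}^\alpha$. Every morphism from an object of
$\cat{R}^\alpha$ to an object of $\cat{K}$ factors through an object of
$\cat{K}^\alpha$.
\item[(b)] $q$ preserves $\alpha$-compactness. The induced functor
$\cat{R}^\alpha/\cat{K}^\alpha\lto(\cat{R}/\cat{K})^\alpha$ is fully faithful,
and every object of its target is a direct summand of an object in its image.
\end{itemize}
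\end{theorem}
\begin{proof}
See \cite[Theorems 4.3.3 and 4.4.9]{NeemanBook}.
\end{proof}

We will use this through the following standard consequence.

\begin{lemma}\label{lem:modulo}
In the situation of Theorem \ref{thm:localisation}, the following conditions
on $Z\in\cat{R}$ are equivalent:
\begin{itemize}
\item[(i)] $qZ$ is $\alpha$-compact.
\item[(ii)] There is a triangle $C\lto Z\oplus\Sigma Z\lto K\xlto{+}$ with
$C\in\cat{R}^\alpha$ and $K\in\cat{K}$.
\item[(iii)] Some morphism $s:Z\lto Z'$ with $\alpha$-compact cone factors
through an object of $\cat{K}$.
\end{itemize}
\end{lemma}
\begin{proof}
(i)$\Rightarrow$(ii). By (b), the essential image of $\cat{R}^\alpha$ under
$q$ is a triangulated subcategory containing some $qZ\oplus W$. It therefore
contains $q(Z\oplus\Sigma Z)$, the cone of the endomorphism $0\oplus 1$ of
$qZ\oplus W$. Hence there are morphisms
$C_0\longleftarrow V\lto Z\oplus\Sigma Z$, both inverted by $q$, with
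$C_0\in\cat{R}^\alpha$. By (a), the morphism from $C_0$ to the cone of
$V\lto C_0$ factors through some $K_0\in\cat{K}^\alpha$. In a triangle
$C\lto C_0\lto K_0\xlto{+}$ the object $C$ is $\alpha$-compact, and the first
morphism lifts to $V$. The composite $C\lto V\lto Z\oplus\Sigma Z$ is inverted
by $q$, so its cone lies in $\cat{K}$.

(ii)$\Rightarrow$(iii). The component $C\lto Z$ becomes a split epimorphism
under $q$, so the morphism $s$ from $Z$ to its cone has $qs=0$.

(iii)$\Rightarrow$(i). Since $qs=0$, the object $\Sigma qZ$ is a direct
summand of the cone of $qs$, which is $\alpha$-compact by (b).
\end{proof}

For the rest of this section, $\cat{I}_1,\ldots,\cat{I}_n$ is a cocovering of
$\cat{T}$ satisfying (1) and (2). Put $\cat{T}_i=\cat{I}_i^\perp$. Bousfield
localisation \cite[Ch.~9]{NeemanBook} provides exact functors $\Gamma_i,L_i$
and natural triangles
\begin{equation}\label{eq:bousfield}
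\Gamma_iY\lto Y\lto L_iY\xlto{+},\qquad
\Gamma_iY\in\cat{I}_i,\quad L_iY\in\cat{T}_i. \tag{$*$}
\end{equation}
Here $\Gamma_i$ is right adjoint to the inclusion of $\cat{I}_i$, and $L_i$ is
left adjoint to the inclusion of $\cat{T}_i$. We identify
$L_i:\cat{T}\lto\cat{T}_i$ with the quotient functor
$\cat{T}\lto\cat{T}/\cat{I}_i$; it preserves coproducts. The inclusion
$\cat{T}_i\subseteq\cat{T}$ need not do so, and $\alpha$-compactness and
generation in $\cat{T}_i$ always refer to the coproducts of $\cat{T}_i$
itself.

\begin{lemma}\label{lem:stable}
If a Bousfield subcategory $\cat{A}$ intersects $\cat{I}_i$ properly, then
$\Gamma_i$ and $L_i$ map $\cat{A}$ into itself.
\end{lemma}
\begin{proof}
For $A\in\cat{A}$, the morphism $\Gamma_iA\lto A$ factors through some
$D\in\cat{A}\cap\cat{I}_i$. By adjunction $D\lto A$ lifts to $\Gamma_iA$, and
$\Gamma_iA\lto D\lto\Gamma_iA$ is the identity. So $\Gamma_iA\in\cat{A}$, and
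then $L_iA\in\cat{A}$ by \eqref{eq:bousfield}.
\end{proof}

In particular, the essential image in hypothesis (2) is
$\cat{I}_J\cap\cat{T}_i$.

\begin{lemma}\label{lem:nil}
Let $m\le n$ and let $X_0\xlto{g_1}X_1\lto\cdots\xlto{g_m}X_m$ be morphisms in
$\cat{T}$ such that each $g_i$ factors through an object of $\cat{I}_i$. Then
$g_m\cdots g_1$ factors through an object of
$\cat{I}_1\cap\cdots\cap\cat{I}_m$. For $m=n$ it is therefore zero.
\end{lemma}
\begin{proof}
Use descending induction on $i$. Suppose that $g_m\cdots g_{i+1}$ factors as
$X_i\xlto{a}A\lto X_m$ with $A\in\cat{I}_{i+1}\cap\cdots\cap\cat{I}_m$. Then
$ag_i$ factors through an object of $\cat{I}_i$, hence through $\Gamma_iA$,
which lies in $\cat{I}_i\cap\cdots\cap\cat{I}_m$ by Lemma \ref{lem:stable}.
\end{proof}

\begin{definition}
An object $X\in\cat{T}$ is \emph{locally $\alpha$-compact} if
$L_iX\in\cat{T}_i^\alpha$ for all $i$. From now on $\cat{C}$ denotes the
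subcategory of these objects.
\end{definition}

The functors $L_i:\cat{T}\lto\cat{T}_i$ are exact and preserve coproducts, so
$\cat{C}$ is thick and closed under coproducts of fewer than $\alpha$ objects.

\begin{lemma}\label{lem:small}
The isomorphism classes in $\cat{C}$ form a set.
\end{lemma}
\begin{proof}
Put $G_k=\Gamma_1\cdots\Gamma_k$, with $G_0$ the identity. Lemma
\ref{lem:stable} shows that $G_n$ takes values in $\bigcap_i\cat{I}_i=0$.
Applying $G_{k-1}$ to \eqref{eq:bousfield} gives triangles
\[
G_kX\lto G_{k-1}X\lto G_{k-1}L_kX\xlto{+},\qquad 1\le k\le n.
\]
Thus every $X\in\cat{C}$ is a finite iterated extension of objects $G_{k-1}C$
with $C\in\cat{T}_k^\alpha$. Up to isomorphism there is only a set of these
objects, by (1), and hence only a set of such extensions.
\end{proof}

To produce objects of $\cat{C}$ we use the following construction. Given
$Y\in\cat{T}$ and a triangle $C\xlto{u}L_kY\lto K\xlto{+}$ in $\cat{T}_k$,
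complete the composite $Y\lto L_kY\lto K$ to a triangle
\begin{equation}\label{eq:modify}
Y'\xlto{p}Y\lto K\xlto{+}. \tag{$**$}
\end{equation}
Applying $L_k$ shows that there is an isomorphism $L_kY'\cong C$ under which
$L_kp$ becomes $u$. Moreover, $L_jp$ is invertible whenever $K\in\cat{I}_j$.

\begin{lemma}\label{lem:step}
Let $2\le k\le n$ and let $Y\in\cat{T}$ satisfy $L_jY\in\cat{T}_j^\alpha$ for
$j<k$. There is a morphism $Y'\lto Y\oplus\Sigma Y$, inverted by $L_j$ for
$j<k$, such that $L_jY'\in\cat{T}_j^\alpha$ for $j\le k$.
\end{lemma}
\begin{proof}
Put $Z=L_kY$ and $\cat{K}_j=\cat{I}_j\cap\cat{T}_k$ for $j<k$, and let
$\cat{K}=\bigcap_{j<k}\cat{K}_j$. By (2), the $\cat{K}_j$ and $\cat{K}$ are
$\alpha$-compactly generated in $\cat{T}_k$. It suffices to show that $Z$
becomes $\alpha$-compact in $\cat{T}_k/\cat{K}$. Indeed, Lemma
\ref{lem:modulo} then gives a triangle
$C\lto L_k(Y\oplus\Sigma Y)\lto K\xlto{+}$ with $C\in\cat{T}_k^\alpha$ and
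$K\in\cat{K}$, and \eqref{eq:modify} supplies the required morphism.

For $j<k$, the categories $\cat{T}_k/\cat{K}_j$ and
$\cat{T}_j/(\cat{I}_k\cap\cat{T}_j)$ are the same quotient of $\cat{T}$: both
are universal for exact functors annihilating $\cat{I}_j$ and $\cat{I}_k$. The
image of $Y$ in the second is $\alpha$-compact, by (2) and Theorem
\ref{thm:localisation}(b). So $Z$ becomes $\alpha$-compact in each
$\cat{T}_k/\cat{K}_j$. By Theorem \ref{thm:localisation}(b) again, this
property passes from the source to the target of any morphism in $\cat{T}_k$
with $\alpha$-compact cone. We may therefore apply Lemma \ref{lem:modulo}
repeatedly, and obtain morphisms
\[
Z=Z_0\xlto{s_1}Z_1\lto\cdots\xlto{s_{k-1}}Z_{k-1}
\]
in $\cat{T}_k$ with $\alpha$-compact cones, such that $s_j$ factors through an
object of $\cat{K}_j\subseteq\cat{I}_j$. Their composite $s$ has
$\alpha$-compact cone by the octahedral axiom, and by Lemma \ref{lem:nil} it
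factors through some $A\in\cat{I}_1\cap\cdots\cap\cat{I}_{k-1}$. As its target
lies in $\cat{T}_k$, it also factors through $L_kA$, which belongs to
$\cat{K}$ by Lemma \ref{lem:stable}. By Lemma \ref{lem:modulo}, $Z$ becomes
$\alpha$-compact in $\cat{T}_k/\cat{K}$.
\end{proof}

\begin{lemma}\label{lem:approx}
Let $Y\in\cat{T}$ and let $u:C\lto L_iY$ be a morphism with
$C\in\cat{T}_i^\alpha$. There is a morphism $p:X\lto Y$ with $X\in\cat{C}$
such that $u$ factors through $L_ip$.
\end{lemma}
\begin{proof}
Renumber the cocovering so that $i=1$. The construction \eqref{eq:modify}
gives $Y_1\lto Y$ whose image under $L_1$ is identified with $u$. For
$k=2,\ldots,n$ in turn, Lemma \ref{lem:step} gives
$Y_k\lto Y_{k-1}\oplus\Sigma Y_{k-1}$, inverted by $L_1$, with
$L_jY_k\in\cat{T}_j^\alpha$ for $j\le k$. The components $Y_k\lto Y_{k-1}$
become split epimorphisms under $L_1$. Take $X=Y_n$ and let $p$ be the
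composite $Y_n\lto\cdots\lto Y_1\lto Y$.
\end{proof}

\begin{proposition}\label{prop:perfect}
The subcategory $\cat{C}\subseteq\cat{T}$ satisfies \textup{(P)}.
\end{proposition}
\begin{proof}
Let $f:X\lto\bigoplus_\lambda Y_\lambda$ be given, with $X\in\cat{C}$. Call a
coproduct $s$ of morphisms $s_\lambda:Y_\lambda\lto Y'_\lambda$
\emph{admissible} if the cones of the $s_\lambda$ lie in $\cat{C}$ and fewer
than $\alpha$ of them are nonzero. By the octahedral axiom, termwise
composites of admissible morphisms are admissible. It is enough to find an
admissible $s$ with $sf=0$: a coproduct of triangles is a triangle, so $f$
then factors through the coproduct of the morphisms
$\Sigma^{-1}\operatorname{cone}(s_\lambda)\lto Y_\lambda$.

We claim that for any such $f$ and any $i$ there is a commutative square
\[
\begin{CD}
X @>{f}>> \bigoplus_\lambda Y_\lambda\\
@V{g}VV @VV{s}V\\
X' @>{f'}>> \bigoplus_\lambda Y'_\lambda
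\end{CD}
\]
with $X'\in\cat{C}$, $s$ admissible and $L_ig=0$.

First we construct $s$. Since $L_i:\cat{T}\lto\cat{T}_i$ preserves coproducts
and $\cat{T}_i^\alpha$ satisfies (P), the morphism $L_if$ factors through the
coproduct in $\cat{T}_i$ of morphisms $u_\lambda:C_\lambda\lto L_iY_\lambda$,
where $C_\lambda\in\cat{T}_i^\alpha$ and fewer than $\alpha$ of the
$C_\lambda$ are nonzero. Apply Lemma \ref{lem:approx} to $u_\lambda$ to obtain
$p_\lambda:X_\lambda\lto Y_\lambda$, taking $X_\lambda=0$ when $C_\lambda=0$,
and let $s_\lambda:Y_\lambda\lto Y'_\lambda$ be the morphism to the cone of
$p_\lambda$. Then $s$ is admissible, and $L_i(sf)=0$ because $L_if$ factors
through $L_i(\bigoplus_\lambda p_\lambda)$.

Next we construct $g$. Form a triangle
$F\xlto{e}X\xlto{sf}\bigoplus_\lambda Y'_\lambda\xlto{+}$. As $L_i(sf)=0$, the
morphism $L_ie$ has a section $L_iX\lto L_iF$. Lemma \ref{lem:approx} applies
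to this section, and gives $p:W\lto F$ with $W\in\cat{C}$ such that $L_i(ep)$
is a split epimorphism. Form a triangle $W\xlto{ep}X\xlto{g}X'\xlto{+}$. Then
$X'\in\cat{C}$ and $L_ig=0$, and $sf$ factors through $g$ because $sfep=0$.
This proves the claim.

Starting from $f_0=f$, apply the claim for $i=1,\ldots,n$ in succession. We
obtain $s_if_{i-1}=f_ig_i$ with $s_i$ admissible and $L_ig_i=0$. By Lemma
\ref{lem:nil},
\[
s_n\cdots s_1f=f_n\,g_n\cdots g_1=0.\qedhere
\]
\end{proof}

\section{Proof of the Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Y\in\cat{C}^\perp$. By Lemma \ref{lem:approx}, every morphism from an
object of $\cat{T}_i^\alpha$ to $L_iY$ is zero, so $L_iY=0$ by (1). This holds
for all $i$, whence $Y\in\bigcap_i\cat{I}_i=0$. Together with Lemma
\ref{lem:small} and Proposition \ref{prop:perfect}, this shows that Theorem
\ref{thm:recognition} applies to $\cat{C}$. Thus $\cat{T}$ is
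$\alpha$-compactly generated and $\cat{T}^\alpha=\cat{C}$, which is the first
assertion.

We obtain the second assertion by applying the first to $\cat{S}$. By Lemma
\ref{lem:stable}, the triangle \eqref{eq:bousfield} lies in $\cat{S}$ whenever
$Y$ does. So $\cat{S}\cap\cat{I}_i$ is a Bousfield subcategory of $\cat{S}$,
with quotient functor $L_i:\cat{S}\lto\cat{S}_i:=\cat{S}\cap\cat{T}_i$. A
morphism from $A\in\cat{S}\cap\cat{I}_i$ to $B\in\cat{S}\cap\cat{I}_j$ factors
through $\Gamma_iB\in\cat{S}\cap\cat{I}_i\cap\cat{I}_j$, so the
$\cat{S}\cap\cat{I}_i$ form a cocovering of $\cat{S}$.

By (3) and Theorem \ref{thm:localisation}(a), the localising subcategory
$\cat{S}_i$ of $\cat{T}_i$ is $\alpha$-compactly generated, with
$\cat{S}_i^\alpha=\cat{S}_i\cap\cat{T}_i^\alpha$. By (4), the essential image
of $\cat{S}\cap\cat{I}_J$ is generated by a set of objects of
$\cat{T}_i^\alpha$; these lie in $\cat{S}_i$, hence in $\cat{S}_i^\alpha$. The
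cocovering of $\cat{S}$ therefore satisfies (1) and (2). We conclude that
$\cat{S}$ is generated by the essentially small subcategory
\[
\cat{S}^\alpha=\{X\in\cat{S}\mid L_iX\in\cat{S}_i^\alpha\text{ for all }i\}
=\cat{S}\cap\cat{C}=\cat{S}\cap\cat{T}^\alpha.\qedhere
\]
\end{proof}

\appendix

\section{Counterexample}\label{sec:example}

Proposition \ref{prop:perfect} uses a composite of $n$ morphisms because a
single morphism annihilated by every $L_i$ need not vanish. Let $\cat{T}$ be
the derived category of quasi-coherent sheaves on the projective line over a
field, with the cocovering given by the two standard affine charts. A nonzero
class in $H^1(\mathbb{P}^1,\cat{O}(-2))$ is a nonzero morphism
$e:\cat{O}\lto\Sigma\cat{O}(-2)$ in $\cat{C}$ with $L_1e=0$ and $L_2e=0$.

This example bears on the argument in the April 2009 arXiv version of
\cite{Murfet}; we have not compared the journal version. That argument takes
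place in the abelian category of functors
$\cat{C}^{\mathrm{op}}\lto\cat{A}b$ preserving products of fewer than $\alpha$
objects, and uses the exact left adjoints $q_{i*}$ of restriction along
$L_i:\cat{C}\lto\cat{T}_i^\alpha$. Its Lemma 11 asserts that a functor
annihilated by both $q_{1*}$ and $q_{2*}$ is zero. By adjunction, however,
$q_{i*}$ sends the morphism of representable functors $\cat{C}(-,e)$ to
$\cat{T}_i^\alpha(-,L_ie)=0$. By exactness it annihilates the image of
$\cat{C}(-,e)$, and this image is nonzero, since its value at $\cat{O}$
contains $e$. So that lemma fails as stated. Theorem \ref{thm:main} itself is
unaffected, as the proof above shows.

\end{document}
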